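\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{mathptmx}

\newcommand{\opt}{{\text{\sc opt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof for Online Load Balancing with Startup Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online {\em machine activation} problem, $n$ jobs arrive one at a time
and must be placed on $m$ unrelated machines, each of which charges a startup
cost if it is used. We are promised that some schedule has cost at most $B$ and
makespan at most $\bf L$. Azar and Panigrahi gave a randomized algorithm with
expected cost $O(B\log(mn)\log m)$ and makespan $O({\bf L}\log m)$ with high
probability. We give a short, self-contained proof of their theorem in a
slightly stronger form: the expected cost is $O(B\log m\log n)$, and the
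makespan is $O({\bf L}\log m)$ for every outcome of the random choices.

A deterministic greedy rule gives each job a shortlist of machines, in such a
way that no machine is overloaded even if it runs every job that lists it.
What remains is to round a fractional set cover. The proof needs no fractional
assignment of jobs, no classification of steps against the optimum, and no
concentration inequality.
\end{abstract}

\section{Introduction}

A data center can save energy by leaving some of its machines switched off,
provided that the others can carry the work. Khuller, Li, and
Saha~\cite{KLS10} modeled this trade-off by the {\em machine activation}
problem, which contains both set cover and makespan minimization on unrelated
machines.

Formally, there is a set $M$ of $m\geq 2$ machines and a set
$J=\{1,\ldots,n\}$ of jobs. Machine $i$ has {\em startup cost} $c_i\geq 0$, and
job $j$ takes time $p_{ij}>0$ on it. A {\em schedule} maps jobs to machines.
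Its {\em cost} is the total startup cost of the machines that it uses. The
{\em load} of a machine is the total processing time of its jobs, and the
{\em makespan} is the largest load.

In the online problem, posed by Azar and Panigrahi~\cite{AP12}, the algorithm
starts out knowing the startup costs, a budget $B>0$, and a bound ${\bf L}>0$.
It is promised that some schedule has cost at most $B$ and makespan at most
$\bf L$. The jobs, which are fixed in advance, are then revealed in order, and
each must be assigned irrevocably before the next is seen. An algorithm is
{\em $(\alpha,\beta)$-competitive} if its expected cost is at most $\alpha B$
and its makespan is at most $\beta{\bf L}$ with high probability.

\paragraph{Our Contributions.}
The main theorem of~\cite{AP12} is that a ratio of
$(O(\log(mn)\log m),O(\log m))$ is achievable. We give a simpler algorithm and
proof, which yield a little more.

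\begin{theorem}
\label{thm:main}
The online machine activation problem has a randomized polynomial-time
algorithm whose expected cost is $O(B\log m\log(2n))$ and whose makespan is
always $O({\bf L}\log m)$. The algorithm does not need to know $n$.
\end{theorem}

Neither factor leaves much room for improvement. Online load balancing has a
lower bound of $\Omega(\log m)$~\cite{ANR95}. Online set cover has a lower
bound of $\Omega(\log m\log n)$ for polynomial-time algorithms unless
$\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{Korman04}, and Levin~\cite{Levin26}
proved the same bound unconditionally up to doubly logarithmic factors.

The budget is part of the problem statement in~\cite{AP12}, and the proof there
takes the optimal cost as known. That paper also remarks that the optimal cost
could be guessed by doubling. In fact the budget cannot be dispensed with.
Bhaskar and Fleischer~\cite[Section~3.5]{BF12} showed this for deterministic
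algorithms, using an example that they credit to Zhenghui Wang, and the same
idea handles randomized ones. The next theorem only justifies the model; it
plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:budget}
Let $\alpha\geq 1$ and $n=m-1$. Suppose that an online algorithm is given
$\bf L$ and $n$ but no budget, and that its expected cost is always at most
$\alpha$ times the least cost of a schedule of makespan at most $\bf L$. Then
on some feasible instance its makespan is at least $(m-1){\bf L}/2$ with
probability at least $3/4$.
\end{theorem}
\begin{proof}
Take ${\bf L}=1$ and machines $0,\ldots,n$ with $c_i=K^i$, where $K=8\alpha n$.
In instance $I_k$, each job $j\leq k$ takes time $1/2$ on machines $0$ and $j$
and time $n$ elsewhere, and each job $j>k$ takes time $1/(2n)$ everywhere.
Putting each job $j<k$ on machine $j$ and the rest on machine $0$ gives
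makespan at most $1$ and cost at most $2K^{k-1}$. So on $I_k$ the algorithm puts
job $k$ on machine $k$ with probability at most $2\alpha/K=1/(4n)$. This also
holds on $I_n$, which has the same first $k$ jobs. Hence on $I_n$, with
probability at least $3/4$, no job $k$ goes to machine $k$, and then the
makespan is at least $n/2$.
\end{proof}

\paragraph{Our Techniques.}
The algorithm of~\cite{AP12} maintains a fraction $x_i$ to which machine $i$ is
active and a fraction $y_{ij}$ of job $j$ placed on it. It has two types of
update steps, which the analysis divides into three categories and bounds by
three different arguments. Both sets of variables are then rounded, with two
applications of Chernoff bounds.

We drop the variables $y_{ij}$. Instead, a job makes {\em offers} to machines,
and each offer charges the {\em whole} processing time to the machine, whether
or not the job ends up there. Every machine has one weight, which grows
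exponentially in these charges and serves two purposes. While it is below
$c_i$, it is the fractional cost $c_ix_i$, as in the set cover algorithm of Alon
{\em et al.}~\cite{AAABN09}. Beyond $c_i$, it is the load penalty of Aspnes
{\em et al.}~\cite{AAFPW97}. Charging a job to many machines is affordable
because an offer raises the weight in proportion to $x_i$, and the job stops as
soon as the $x_i$ of its machines add up to $1$. The job spreads its spending
evenly over the machines, much as the D'Hondt rule apportions seats, so a
single comparison with the machine used by the optimum bounds all of it.

Several ingredients are borrowed. The scaling, the two-regime form of the
virtual cost, and the plan of bounding one potential by $O(m\log m)$ come
from~\cite{AP12}. The rounding analysis there bounds the load of a machine as
if it were active from the start, which anticipates our charging rule. Bounding
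a potential by a fraction of itself is the argument of~\cite{AAFPW97}. Our
rounding is the standard random-threshold scheme for online
covering~\cite{AAABN06}, written in the minimum-ratio form of Buchbinder, Naor,
and Schwartz~\cite{BNS13}. What we add is the offer rule and its analysis,
which make the load bound independent of the rounding.

\paragraph{Previous Work.}
The offline problem is studied in~\cite{KLS10,LK11}. The closest work to ours
is~\cite{AP12}; see also the conference paper of Azar, Bhaskar, Fleischer, and
Panigrahi~\cite{ABFP13}. Bhaskar and Fleischer~\cite{BF12} gave a
polylogarithmic ratio for the sum of cost and makespan. Azar, Cohen, and
Panigrahi~\cite{ACP14} extended the approach of~\cite{AP12} to $\ell_p$ norms of
the loads, and Buchbinder {\em et al.}~\cite{BCGNN14} treated capacitated
facility location through online convex covering. These online algorithms all
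round a fractional assignment. Kesselheim, Molinaro, Patton, and
Singla~\cite{KMPS25} avoid relaxations for a much broader class of scheduling
problems, by repeatedly solving an online packing problem with random
activation thresholds. Their ratios concern a single aggregate objective and
contain a factor of $\log n$, whereas the makespan in Theorem~\ref{thm:main}
does not depend on $n$.

\section{The Fractional Algorithm}
\label{sec:fractional}

This section gives a deterministic algorithm that chooses a {\em shortlist}
$S(j)\subseteq M$ for each job $j$ and activates the machines fractionally.

We scale times and costs so that ${\bf L}=1$ and $B=m$. For the analysis, fix a
schedule $\opt$ with makespan at most $1$ and cost at most $m$. Let $\opt(j)$ be
the machine on which it runs job $j$, and let $M_{\opt}$ be the set of machines
that it uses. Machine $i$ is {\em eligible} for job $j$ if $c_i\leq m$ and
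$p_{ij}\leq 1$. In particular, $\opt(j)$ is eligible for $j$.

Each machine $i$ has a {\em weight} $w_i$, which starts at $1$ and only grows.
The current weight determines the {\em active fraction} of the machine and the
{\em virtual cost} of job $j$ on it:
\begin{equation*}
x_i=\frac{w_i}{\max(c_i,w_i)},
\qquad\qquad
\eta_i(j)=p_{ij}\max(c_i,w_i).
\end{equation*}
Both are non-decreasing in $w_i$. Note that $0<x_i\leq 1$, that
$c_ix_i\leq w_i$, and that $x_i\,\eta_i(j)=p_{ij}w_i$.

\subsection{The Algorithm}

When job $j$ arrives, set $S(j)=\emptyset$, and set $b_i=0$ for every machine
$i$. The number $b_i$ records what the current job has spent on machine $i$.
While $\sum_{i\in S(j)}x_i<1$, make an {\em offer} as follows.
\begin{enumerate}
\item Choose an eligible machine $i$ that minimizes $b_i+\eta_i(j)$, and add it
to $S(j)$ if it is not already there.
\item Increase $b_i$ by $\eta_i(j)$, and then multiply $w_i$ by $1+p_{ij}/4$.
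\end{enumerate}
A job may make several offers to the same machine. We write $x_i(j)$ for the
value of $x_i$ when the loop for job $j$ ends, and $X_i$ and $W_i$ for the values
of $x_i$ and $w_i$ after the last job.

\subsection{Analysis}

The rounding procedure will use only the following lemma.

\begin{lemma}
\label{lma:fractional}
The algorithm terminates, and its output satisfies
\begin{enumerate}
\item[(a)] $\sum_{i\in S(j)}x_i(j)\geq 1$ for every job $j$;
\item[(b)] $\sum_{j:\,i\in S(j)}p_{ij}=O(\log m)$ for every machine $i$;
\item[(c)] $\sum_{i\in M}c_iX_i=O(m\log m)$.
\end{enumerate}
\end{lemma}

Define the {\em virtual load} $\ell_i$ of machine $i$ to be the sum of $p_{ij}$
over all offers made to it so far, repeated offers included. Let $a=5/4$. By
convexity, $a^p\leq 1+p/4$ for $0\leq p\leq 1$, so at all times
\begin{equation}
\label{eqn:weight}
a^{\ell_i}\leq w_i .
\end{equation}
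Call an offer {\em early} if it is not the last offer of its job. The loop
continues after an early offer to $i$, so such an offer leaves $x_i<1$. Hence
\begin{equation}
\label{eqn:early}
w_i<c_i\leq m \quad\text{both before and after an early offer to $i$.}
\end{equation}
By Eqns.~\ref{eqn:weight} and~\ref{eqn:early}, the early offers of all jobs
together add at most $\log_a m$ to the virtual load of any one machine. Since
$p_{ij}>0$, every loop therefore ends, and (a) is its stopping condition.

For (b) and (c) we bound the potential $\phi=\sum_{i\in M}w_i$, first over a
single job and then over the whole input.

\begin{lemma}
\label{lma:single}
Let $o=\opt(j)$, and let $\delta_j$ be the virtual load that the early offers of
job $j$ add to machine $o$. Then job $j$ increases $\phi$ by at most $t_j/2$,
where
\begin{equation*}
t_j=c_o\delta_j+p_{oj}(c_o+W_o).
\end{equation*}
\end{lemma}
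\begin{proof}
By Eqn.~\ref{eqn:early}, each early offer of job $j$ to $o$ adds $c_op_{oj}$ to
$b_o$. Thus, whenever the job is about to make an offer, $b_o\leq c_o\delta_j$.
Also $\eta_o(j)\leq p_{oj}(c_o+W_o)$. Since $o$ is eligible, the chosen machine
$i$ has $b_i+\eta_i(j)\leq b_o+\eta_o(j)\leq t_j$. So no $b_i$ ever exceeds
$t_j$.

An offer to $i$ adds $\eta_i(j)$ to $b_i$, and it adds
$p_{ij}w_i/4=x_i\,\eta_i(j)/4\leq x_i(j)\,\eta_i(j)/4$ to $w_i$. Over the whole
loop, then, $w_i$ grows by at most $x_i(j)\,t_j/4$.

Finally, $\sum_{i\in S(j)}x_i(j)<2$, because the sum was below $1$ before the
last offer, and that offer adds or changes a single term, which is at most $1$.
Only the weights of machines in $S(j)$ change, so $\phi$ grows by at most
$2\cdot t_j/4$.
\end{proof}

\begin{lemma}
\label{lma:potential}
After the last job, $\phi\leq m(3+\log_a m)$.
\end{lemma}
\begin{proof}
Consider the jobs that $\opt$ places on a machine $i$. Their values $\delta_j$
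add up to at most $\log_a m$, as noted after Eqn.~\ref{eqn:early}, and their
processing times $p_{ij}$ add up to at most $1$. The potential starts at $m$, so
by Lemma~\ref{lma:single} its final value satisfies
\begin{equation*}
\phi\;\leq\; m+\frac12\sum_{i\in M_{\opt}}\bigl(c_i\log_a m+c_i+W_i\bigr)
\;\leq\; m+\frac12\bigl(m\log_a m+m+\phi\bigr).
\end{equation*}
Rearranging gives the claim.
\end{proof}

Every job that lists machine $i$ has made it at least one offer. So the sum in
(b) is at most the final value of $\ell_i$, which by Eqn.~\ref{eqn:weight} is at
most $\log_a\phi=O(\log m)$. The sum in (c) is at most $\sum_i W_i=\phi$. This
proves Lemma~\ref{lma:fractional}.

\paragraph{Running Time.}
To keep the number of offers polynomial, add ${\bf L}/(j(j+1))$ to every
processing time of job $j$ and replace $\bf L$ by $2{\bf L}$, before scaling.
The promise still holds because $\sum_j 1/(j(j+1))\leq 1$, and the makespan
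guarantee only doubles. Each offer now adds at least $1/(2n(n+1))$ to a virtual
load. Since all virtual loads are $O(\log m)$, there are $O(mn^2\log m)$ offers
in total.

\section{The Online Randomized Rounding Procedure}
\label{sec:rounding}

By Lemma~\ref{lma:fractional}(b), a job may safely run anywhere on its
shortlist. The rounding therefore has to control only the cost.

\subsection{The Algorithm}

Before any job arrives, draw independent numbers $r_i$, one per machine,
uniformly from $[0,1]$. When job $j$ arrives, run the loop of
Section~\ref{sec:fractional}, and assign $j$ to a machine $i\in S(j)$ that
minimizes $r_i/x_i(j)$.

\subsection{Analysis}

The fractional algorithm never looks at the numbers $r_i$, so the sets $S(j)$
and the values $x_i(j)\leq X_i$ are not random.

\begin{lemma}
\label{lma:cost}
The expected cost of the schedule is at most $m+(\ln n)\sum_{i\in M}c_iX_i$.
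\end{lemma}
\begin{proof}
Call machine $i$ {\em prepaid} if $r_i\leq X_i\ln n$. The expected total cost of
the prepaid machines is at most $(\ln n)\sum_i c_iX_i$. If job $j$ goes to a
machine that is not prepaid, then the minimum of $r_i/x_i(j)$ over $S(j)$
exceeds $\ln n$. By independence and Lemma~\ref{lma:fractional}(a), this has
probability at most
\begin{equation*}
\prod_{i\in S(j)}\max\bigl(0,\,1-x_i(j)\ln n\bigr)
\;\leq\;\exp\Bigl(-\ln n\sum_{i\in S(j)}x_i(j)\Bigr)\;\leq\;\frac1n .
\end{equation*}
So the expected number of such jobs is at most $1$. Each of them uses an
eligible machine, whose cost is at most $m$.
\end{proof}

By Lemmas~\ref{lma:fractional}(c) and~\ref{lma:cost}, the expected cost is
$O(m\log m\log(2n))$. By Lemma~\ref{lma:fractional}(b), the makespan is
$O(\log m)$ whatever the numbers $r_i$ are. Undoing the scaling gives
Theorem~\ref{thm:main}.

\end{document}
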